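# Log-supermodular and submodular functions are not generated in bounded arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov, Dyer, Goldberg, Jerrum and McQuillan conjectured that the functional clone of log-supermodular functions is not generated by its members of any fixed arity, and that it is not finitely generated. We prove both conjectures in a sharp form. For every $n\ge4$ we give an explicit log-supermodular function of $n$ variables that is not a limit of marginals of products of log-supermodular functions of fewer variables. The same holds for submodular functions under addition and minimization. The result persists when the hidden variables range over arbitrary finite chains and only the total energy is submodular. We also find continuum many clones between the clone generated by the binary log-supermodular functions and the full log-supermodular clone.

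## 1. Introduction

### The problem

A function $F:\{0,1\}^n\to\mathbb R_{\ge0}$ is *log-supermodular* if
$$F(x\vee y)F(x\wedge y)\ge F(x)F(y)\quad\text{for all }x,y.$$
Let $\mathsf{LSM}$ be the set of these functions, and $\mathsf{LSM}_k$ the set of those of arity at most $k$.

Following [2], for a set $\mathcal F$ of functions let $\langle\mathcal F\rangle$ consist of the functions
$$x\longmapsto\sum_{y\in\{0,1\}^m}\ \prod_j G_j(x,y).$$
Each factor $G_j$ is a member of $\mathcal F$, or the indicator of equality, applied to a tuple of the variables. Repeated variables are allowed, and the number $m$ of hidden variables is unrestricted. The *functional clone* $\langle\mathcal F\rangle_\omega$ consists of the limits of sequences in $\langle\mathcal F_0\rangle$, for finite $\mathcal F_0\subseteq\mathcal F$. The set $\mathsf{LSM}$ is such a clone. It is central to the classification of approximate counting constraint satisfaction problems [2, 4].

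There is a parallel notion in optimization. A real function $f$ on a lattice is *submodular* if $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$, and *modular* if equality always holds. Let $\mathsf{Sub}_k$ be the set of submodular functions of at most $k$ Boolean variables. The *expressive power* $\langle\Gamma\rangle_{\min}$ of a set $\Gamma$ consists of the functions $\min_y g(x,y)$, where $g$ is a constant plus a nonnegative combination of members of $\Gamma$ applied to tuples of the variables [11].

The question is whether some fixed arity generates everything.

### Previous results

Billionnet and Minoux [1] proved the equality, and Živný, Cohen and Jeavons [11] the strict inclusion, in
$$\langle\mathsf{Sub}_2\rangle_{\min}=\langle\mathsf{Sub}_3\rangle_{\min}\subsetneq\langle\mathsf{Sub}_4\rangle_{\min}.$$
Bulatov, Dyer, Goldberg, Jerrum and McQuillan [2] used Möbius and Fourier transforms to prove
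$$\langle\mathsf{LSM}_2\rangle_\omega=\langle\mathsf{LSM}_3\rangle_\omega\subsetneq\langle\mathsf{LSM}_4\rangle_\omega .$$
They conjectured [2, Section 1] that no $\mathsf{LSM}_k$ generates $\mathsf{LSM}$, and that no finite set does.

To our knowledge, no separation above arity four was known in either setting. Infinite arity hierarchies were known for other classes, such as finite-valued monotone cost functions [5]. The lattice of all functional clones is known to be very large [3], but this does not describe the interval between $\langle\mathsf{LSM}_2\rangle_\omega$ and $\mathsf{LSM}$. That interval is the part left undetermined by the classification in [2] of clones containing all unary functions.

### New results

For $n\ge4$ define, on Boolean variables,
$$f_n(a,b,c_1,\dots,c_{n-2})=(1-a-b)\sum_{i=1}^{n-2}c_i-(1-a)(1-b)\prod_{i=1}^{n-2}c_i .$$

**Theorem 1.** *Let $n\ge4$.*

1. *The function $f_n$ is submodular and is not a limit of functions in $\langle\mathsf{Sub}_{n-1}\rangle_{\min}$.*
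2. *The function $2^{-f_n}$ is log-supermodular and is not a limit of functions in $\langle\mathsf{LSM}_{n-1}\rangle$.*

*Hence for every $k\ge3$,*
$$\langle\mathsf{Sub}_k\rangle_{\min}\subsetneq\langle\mathsf{Sub}_{k+1}\rangle_{\min}
\qquad\text{and}\qquad
\langle\mathsf{LSM}_k\rangle_\omega\subsetneq\langle\mathsf{LSM}_{k+1}\rangle_\omega .$$
*In particular, $\mathsf{LSM}$ is not generated in bounded arity and is not finitely generated.*

Up to a modular function, $f_4$ is the counterexample of [11].

We prove more than Theorem 1. Let $Y=Y_1\times\dots\times Y_m$ be a product of nonempty finite chains. For $g:\{0,1\}^n\times Y\to\mathbb R$ put
$$g^{\min}(x)=\min_{y\in Y}g(x,y),\qquad g^{\rm sum}(x)=-\ln\sum_{y\in Y}e^{-g(x,y)}.$$
Say that $g$ has *order at most $k$* if it is a sum of functions that each depend on at most $k$ of the $n+m$ coordinates. These summands need not be submodular. The symbol $\|\cdot\|$ denotes the maximum norm.

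**Theorem 2.** *For each $n\ge4$ there is $\varepsilon_n>0$ with the following property. For every $Y$, every submodular $g$ of order at most $n-1$, and every $t>0$,*
$$\|g^{\min}-tf_n\|\ge\varepsilon_nt\qquad\text{and}\qquad\|g^{\rm sum}-tf_n\|\ge\varepsilon_nt .$$
*If the summands of $g$ are themselves submodular, one can take $\varepsilon_n=c\,n^{-5}$ for an absolute constant $c>0$.*

In statistics, log-supermodular distributions are called $\mathrm{MTP}_2$. By Theorem 2 and the Hammersley–Clifford factorization, the distribution proportional to $2^{-f_n}$ is not a limit of marginals of positive finite-state $\mathrm{MTP}_2$ Markov random fields on graphs with no $n$-clique.

**Theorem 3.** *There are integer-valued submodular functions $h_4,h_5,\dots$ such that, for every $I\subseteq\{4,5,\dots\}$ and every $p\ge4$, each of the conditions*
$$h_p\in\big\langle\mathsf{Sub}_2\cup\{h_q:q\in I\}\big\rangle_{\min},\qquad
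2^{-h_p}\in\big\langle\mathsf{LSM}_2\cup\{2^{-h_q}:q\in I\}\big\rangle_\omega$$
*is equivalent to $p\in I$. Thus the power set of $\mathbb N$, ordered by inclusion, embeds in the interval of clones between $\langle\mathsf{LSM}_2\rangle_\omega$ and $\mathsf{LSM}$.*

These theorems concern expressibility. They do not decide whether log-supermodular counting reduces to #BIS by more general approximation-preserving reductions (see [4]).

### Method

We start from the viewpoint of Fløystad and Manchon [7, Sections 7, 8, 10, 11], which builds on classical uncrossing [6, 8]. The sets that are tight on a face of the base polytope of a submodular function $f$ are the down-sets of a *conforming preorder*. On these down-sets $f$ is modular. Faces can therefore be studied by restricting and gluing preorders.

We apply this to hidden variables. If $f=g^{\min}$, then the minimizers lying over the down-sets of one conforming preorder are again closed under union and intersection. So each conforming preorder extends to the hidden variables.

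We construct functions for which these extensions, taken over several faces, can be glued together. The gluing produces disjoint blocks (the "bubbles" of [7]), each containing exactly one visible variable, that can be switched on and off independently. It follows that $f$ is obtained from $g$ by substitution alone, so the hidden variables gain nothing.

The argument is stable under small errors. This lets us pass from minima to sums, using a perturbation identity of Hazan and Jaakkola [9]. The proofs are self-contained apart from elementary matroid theory [10].

## 2. A submodular function attached to a matroid

We identify Boolean vectors with sets. Let $M$ be a matroid on a nonempty set $C$, with rank function $r$ and with no loops or coloops. Thus $r(\{i\})=1$ and $r(C-i)=r(C)$ for all $i\in C$.

Let $V=C\sqcup\{a,b\}$. We write $a+S$ for $\{a\}\cup S$, $ab+S$ for $\{a,b\}\cup S$, and so on. Define $f_M:2^V\to\mathbb Z$ by
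$$f_M(S)=r(S),\qquad f_M(a+S)=f_M(b+S)=0,\qquad f_M(ab+S)=-|S|\qquad(S\subseteq C).$$
If $M$ is a circuit on $n-2$ elements, then $r(S)=|S|$ for $S\neq C$ and $r(C)=|C|-1$. In that case $f_M=f_n$.

For distinct $u,v\notin X$ write
$$\delta_f(u,v\mid X)=f(X+u)+f(X+v)-f(X)-f(X+u+v).$$
A set function is submodular exactly when all these numbers are nonnegative. For $f=f_M$ and $u,v\in C$ they are nonnegative, because $r$, $0$ and $-|S|$ are submodular. Up to exchanging $a$ and $b$, the remaining cases are
$$
\begin{aligned}
\delta_{f_M}(a,b\mid S)&=|S|-r(S),\\
\delta_{f_M}(a,i\mid S)&=r(S+i)-r(S),\\
\delta_{f_M}(a,i\mid b+S)&=1.
\end{aligned}\tag{1}
$$
So $f_M$ is submodular.

Call $(X,X')$ a *modular pair* of $f$ if $f(X)+f(X')=f(X\cup X')+f(X\cap X')$. In the language of [7], this says that $X$ and $X'$ are down-sets of a common conforming preorder. Put
$$\mathcal D=\{(S,i):\ i\in S\subseteq C,\ r(S-i)=r(S)\}.$$
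Since $M$ has no coloops, $(C,i)\in\mathcal D$ for every $i\in C$. By the definition of $f_M$, the following are modular pairs of $f_M$.

* **(P0)** Any two comparable sets.
* **(P1)** $(a+S,a+T)$, $(b+S,b+T)$ and $(ab+S,ab+T)$, for $S,T\subseteq C$.
* **(P2)** $(a+J,b+J)$, for $J$ independent in $M$.
* **(P3)** $(S,a+C-i)$ and $(S,b+C-i)$, for $(S,i)\in\mathcal D$.

For (P2), the required identity is $0+0=-|J|+r(J)$. For the first pair in (P3), the union is $a+C$ and the intersection is $S-i$, so the required identity is $r(S)+0=0+r(S-i)$.

## 3. The gluing lemma

Let $L=2^V\times Y$, where $Y_j=\{0,1,\dots,d_j\}$. Encode $(X,y)\in L$ by the set
$$X\sqcup\{(j,s):1\le j\le m,\ 1\le s\le y_j\}.$$
Join and meet in $L$ become union and intersection. The *trace* of a set $P$ is $P\cap V$. A *lift* of $X\subseteq V$ is an element of $L$ with trace $X$.

A *section* is a map $\lambda:2^V\to L$ that preserves unions and intersections of pairs, and such that $\lambda(X)$ is a lift of $X$ for every $X$.

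**Lemma 4.** *Each coordinate of a section is a monotone function of at most one variable in $V$. In particular, a Boolean coordinate is a constant or one of the variables.*

*Proof.* A coordinate $\sigma$ maps $2^V$ to a chain and preserves join and meet. For $u\ne v$ we have $\min(\sigma(\{u\}),\sigma(\{v\}))=\sigma(\varnothing)$. So $\sigma(\{v\})>\sigma(\varnothing)$ for at most one $v$. Finally, $\sigma(X)$ is the maximum of $\sigma(\varnothing)$ and the values $\sigma(\{v\})$ with $v\in X$. ∎

Now choose an arbitrary lift $\widehat X$ of each $X\subseteq V$. We define *derivable* elements of $L$ recursively.

* Each $\widehat X$ is derivable at cost $0$.
* Suppose $P$ and $Q$ are derivable at costs $d$ and $d'$, and their traces form a modular pair of $f_M$. Then $P\cup Q$ and $P\cap Q$ are derivable at cost $d+d'+1$.

**Lemma 5 (gluing).** *There is a number $D_M$, depending only on $M$, with the following property. For every $L$ and every choice of lifts, there is a section all of whose values are derivable at cost at most $D_M$. If $M$ is a circuit on $n-2$ elements, then $D_M=O(n^4)$.*

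*Proof.* For $i\in C$, let $A_i$ and $B_i$ be the chosen lifts of $a+C-i$ and $b+C-i$.

*Step 1: three derivable sets.* Define
$$K=\widehat C\ \cap\ \bigcap_{i\ne j}(A_i\cup A_j)\ \cap\bigcap_{(S,i)\in\mathcal D}(\widehat S\cup A_i).\tag{2}$$
Each parenthesized union is derivable, by (P1) or (P3), and has trace $a+C$. Intersecting them with $\widehat C$ one at a time, we see from (P0) that $K$ is derivable. Its trace is $C$.

Next define
$$\alpha=\bigcap_{i\in C}(K\cup A_i)=K\cup\bigcap_{i\in C}A_i,\qquad
\beta=\bigcap_{i\in C}(K\cup B_i)=K\cup\bigcap_{i\in C}B_i .$$
By (P3) with $S=C$, followed by (P0), both sets are derivable. Their traces are $a+C$ and $b+C$.

*Step 2: the blocks.* Put
$$R_i=K\setminus(A_i\cup B_i)\quad(i\in C),\qquad R_a=\alpha\setminus\beta,\qquad R_b=\beta\setminus\alpha,$$
and let $R_0=(\alpha\cap\beta)\setminus\bigcup_{i\in C}R_i$. These sets need not belong to $L$.

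For distinct $i,j\in C$, equation (2) gives $K\subseteq A_i\cup A_j$, so $R_i\cap R_j=\varnothing$. Also $R_i\subseteq K\subseteq\alpha\cap\beta$. Hence $R_0$ and the sets $R_v$ for $v\in V$ are pairwise disjoint. The trace of $R_0$ is empty, and the trace of $R_v$ is $\{v\}$. Therefore
$$\lambda(X)=R_0\cup\bigcup_{v\in X}R_v$$
has trace $X$, and $\lambda$ preserves unions and intersections. It remains to show that every $\lambda(X)$ is derivable. This also shows that $\lambda(X)\in L$.

*Step 3: sets containing exactly one of $a,b$.* We have $\lambda(a+C)=\alpha$. Since $R_i$ is disjoint from $\bigcap_jA_j$,
$$
\begin{aligned}
\lambda(a+C-i)=\alpha\setminus R_i
&=\Big(\bigcap_jA_j\Big)\cup(K\cap A_i)\cup(K\cap B_i)\\
&=(\alpha\cap A_i)\cup(K\cap B_i).
\end{aligned}
$$
The set $\alpha\cap A_i$ is derivable by (P0) and has trace $a+C-i$. The set $K\cap B_i$ is derivable by (P3) and has trace $C-i$. These traces are comparable, so the union is derivable.

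In the same way, $\lambda(b+C)=\beta$ and $\lambda(b+C-i)=(\beta\cap B_i)\cup(K\cap A_i)$ are derivable. For $S\subsetneq C$, (P1) now shows that
$$\lambda(a+S)=\bigcap_{i\in C\setminus S}\lambda(a+C-i)$$
is derivable, and likewise $\lambda(b+S)$.

*Step 4: the remaining sets.* We show by induction on $|S|$ that $\lambda(S)$ and $\lambda(ab+S)$ are derivable for all $S\subseteq C$. If $S$ is independent, they are the intersection and the union of $\lambda(a+S)$ and $\lambda(b+S)$, and (P2) applies.

Otherwise choose $i$ with $(S,i)\in\mathcal D$. Since $\{i\}$ is independent,
$$\lambda(ab+S)=\lambda(ab+S-i)\cup\lambda(ab+i)$$
is derivable by induction and (P1). Next, the set
$$P=\widehat S\cap\lambda(a+S)\cap\lambda(b+S)=\widehat S\cap\lambda(S)$$
is derivable by (P0) and has trace $S$. By (2) we have $R_i\subseteq K\subseteq\widehat S\cup A_i$, and $R_i$ is disjoint from $A_i$. Thus $R_i\subseteq P\subseteq\lambda(S)$. Consequently $\lambda(S)=\lambda(S-i)\cup P$, which is derivable by induction and (P0).

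*Costs.* The expressions used above depend only on $M$, which gives a bound $D_M$. If $M$ is a circuit, then $\mathcal D=\{(C,i):i\in C\}$, so $K$ costs $O(n^2)$. The sets $\alpha$, $\beta$, $\lambda(a+C-i)$ and $\lambda(b+C-i)$ cost $O(n^3)$. The other sets in Step 3 cost $O(n^4)$. The sets in Step 4 also cost $O(n^4)$, because $C$ is the only dependent set. ∎

## 4. Rigidity

Put $\kappa_M=4D_M+1$.

**Proposition 6.** *Let $g:L\to\mathbb R$ be submodular and let $t>0$. There is a section $\lambda$ with*
$$\|g\circ\lambda-tf_M\|\le\kappa_M\,\|g^{\min}-tf_M\|.$$
*In particular, if $g^{\min}=f_M$, then $f_M=g\circ\lambda$ for some section $\lambda$.*

*Proof.* Let $\eta=\|g^{\min}-tf_M\|$. Define the *excess* of $P\in L$ by
$$e(P)=g(P)-g^{\min}(P\cap V)\ge0 .$$
Choose the lifts $\widehat X$ to have excess zero.

Suppose the traces $X,X'$ of $P,Q$ form a modular pair of $f_M$. Submodularity of $g$ gives
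$$
\begin{aligned}
e(P\cup Q)+e(P\cap Q)&\le e(P)+e(Q)+g^{\min}(X)+g^{\min}(X')\\
&\qquad-g^{\min}(X\cup X')-g^{\min}(X\cap X')\\
&\le e(P)+e(Q)+4\eta .
\end{aligned}
$$
Excesses are nonnegative, so by induction a set derivable at cost $d$ has excess at most $4d\eta$. The section from Lemma 5 therefore satisfies $\|g\circ\lambda-g^{\min}\|\le4D_M\eta$. The triangle inequality finishes the proof. ∎

To handle sums we convert them into minima. The next lemma is a finite form of the Gumbel perturbation identity of Hazan and Jaakkola [9, Theorem 1 and Section 4.2]. We include a proof.

**Lemma 7.** *Let $g:2^V\times Y\to\mathbb R$ and $\varepsilon>0$. There are a finite product $Z$ of finite chains and a function*
$$\tilde g(X,z)=\sum_\omega p_\omega\,g(X,z_{\omega|1},\dots,z_{\omega|m})+\sum_w u_w(z_w)\tag{3}$$
*on $2^V\times Z$ such that $\|\tilde g^{\min}-g^{\rm sum}\|\le\varepsilon$. Here $(p_\omega)$ is a finite probability vector, $w$ runs over the coordinates of $Z$, and $\omega|j$ is a coordinate whose chain is $Y_j$.*

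*Proof.* The case $m=0$ is trivial, so let $m\ge1$ and fix $j$. Let $E$ and $E_y$ for $y\in Y_j$ be independent exponential random variables of rate $1$. Put $U(y)=\ln E_y-\mathbb E\ln E$, which is integrable.

For any $\varphi:Y_j\to\mathbb R$, the variable $\min_y e^{\varphi(y)}E_y$ is exponential of rate $\sum_ye^{-\varphi(y)}$. Taking logarithms and expectations gives
$$\mathbb E\min_y\big(\varphi(y)+U(y)\big)=-\ln\sum_ye^{-\varphi(y)}=:S_j\varphi .$$
Choose a random vector $U'$ with finitely many values and with $\mathbb E\|U-U'\|\le\varepsilon/m$. Let it take the value $u_{j,s}$ with probability $p_{j,s}$, for $s\in\Omega_j$. Define
$$T_j\varphi=\sum_{s\in\Omega_j}p_{j,s}\min_y\big(\varphi(y)+u_{j,s}(y)\big).$$
Then $|T_j\varphi-S_j\varphi|\le\varepsilon/m$ for every $\varphi$.

Regard $S_j$ and $T_j$ as operators that eliminate the variable $y_j$. Both are $1$-Lipschitz in the maximum norm, and $g^{\rm sum}=S_1\cdots S_mg$. Hence
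$$\|T_1\cdots T_mg-g^{\rm sum}\|\le\varepsilon .$$

The expression $T_1\cdots T_mg$ is a nested weighted sum of minima. It contains one minimization over $Y_j$ for each word $w\in\Omega_1\times\dots\times\Omega_j$. Give that minimization its own variable $z_w\in Y_j$. Since the weights are nonnegative and these variables are distinct, all the minimizations can be moved to the front.

For $\omega\in\Omega_1\times\dots\times\Omega_m$, let $\omega|j$ be its prefix of length $j$, and let $p_\omega=\prod_jp_{j,\omega_j}$. We obtain
$$(T_1\cdots T_mg)(X)=\min_z\sum_\omega p_\omega\Big[g(X,z_{\omega|1},\dots,z_{\omega|m})+\sum_{j=1}^mu_{j,\omega_j}(z_{\omega|j})\Big].$$
The function being minimized has the form (3). ∎

For $g:L\to\mathbb R$ define
$$\mathcal P(g)=\operatorname{conv}\{g\circ\lambda:\lambda\text{ a section}\}+\{\text{modular functions on }2^V\}.$$

**Theorem 8 (rigidity).** *Let $M$ be a nonempty matroid without loops or coloops. Let $g:L\to\mathbb R$ be submodular, let $t>0$, and let $h$ be either $g^{\min}$ or $g^{\rm sum}$. Then*
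$$\operatorname{dist}\big(tf_M,\mathcal P(g)\big)\le\kappa_M\,\|h-tf_M\| .$$

*Proof.* For $h=g^{\min}$ this follows from Proposition 6.

For $h=g^{\rm sum}$, take $\tilde g$ from Lemma 7. Each map $(X,z)\mapsto(X,z_{\omega|1},\dots,z_{\omega|m})$ is a lattice homomorphism, and each function of a single chain coordinate is modular. So $\tilde g$ is submodular. Proposition 6 gives a section $\tilde\lambda:2^V\to2^V\times Z$ with
$$\|\tilde g\circ\tilde\lambda-tf_M\|\le\kappa_M\big(\|h-tf_M\|+\varepsilon\big).$$

Composing $\tilde\lambda$ with the homomorphisms above gives sections $\lambda_\omega:2^V\to L$. By (3),
$$\tilde g\circ\tilde\lambda=\sum_\omega p_\omega\,(g\circ\lambda_\omega)+\ell .$$
By Lemma 4, $\ell$ is a sum of functions of at most one variable, so it is modular. Thus $\tilde g\circ\tilde\lambda\in\mathcal P(g)$. Since $\kappa_M$ does not depend on $Z$, we may let $\varepsilon\to0$. ∎

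## 5. Strictness of the hierarchies

**Proof of Theorem 2.** Let $M$ be the circuit on $n-2$ elements, so that $f_M=f_n$. By Lemma 4, composing a function of at most $n-1$ coordinates with a section gives a function of at most $n-1$ variables of $V$. So every $\varphi\in\mathcal P(g)$ is a sum of such functions, and therefore
$$\sum_{X\subseteq V}(-1)^{|X|}\varphi(X)=0 .$$
The coefficient of $ab\,c_1\cdots c_{n-2}$ in $f_n$ is $-1$, so the same alternating sum for $tf_n$ has absolute value $t$. Hence $\operatorname{dist}(tf_n,\mathcal P(g))\ge2^{-n}t$. Theorem 8 gives the first claim with $\varepsilon_n=2^{-n}/\kappa_M$.

Now suppose that the summands of $g$ are submodular. Every submodular $\varphi$ on $2^V$ that is independent of some variable satisfies
$$\delta_\varphi(a,b\mid C)\le\sum_{i\in C}\delta_\varphi(a,b\mid C-i).\tag{4}$$
Indeed, all terms are nonnegative. If the missing variable is $a$ or $b$, the left side is zero. If it is $i\in C$, the left side equals the $i$-th term on the right.

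By linearity, (4) holds throughout $\mathcal P(g)$. For $tf_n$, the left side is $t$ and the right side is $0$, by (1). Inequality (4) involves $n-1$ second differences, each with four terms, so
$$\operatorname{dist}(tf_n,\mathcal P(g))\ge\frac{t}{4(n-1)} .$$
Since $\kappa_M=O(n^4)$, Theorem 8 gives the second claim. ∎

Log-supermodular functions may take the value zero. The following standard approximation deals with this.

**Lemma 9.** *Every log-supermodular function $F$ is a limit of strictly positive log-supermodular functions of the same arity.*

*Proof.* If $F\equiv0$, use positive constants. Otherwise put
$$F_s(x)=\max_yF(y)\,e^{-s\,d(x,y)}\qquad(s>0),$$
where $d$ is Hamming distance. Then $F_s>0$, and $F_s\to F$ as $s\to\infty$. Checking one coordinate at a time shows that
$$d(x\vee x',y\vee y')+d(x\wedge x',y\wedge y')\le d(x,y)+d(x',y').$$
Take $y,y'$ attaining the maxima for $x,x'$. This inequality and the log-supermodularity of $F$ give $F_s(x)F_s(x')\le F_s(x\vee x')F_s(x\wedge x')$. ∎

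**Proof of Theorem 1.** Section 2 shows that $f_n$ is submodular, so $2^{-f_n}$ is log-supermodular. Part 1 follows from Theorem 2 with $t=1$.

Suppose that $2^{-f_n}$ is a limit of functions in $\langle\mathsf{LSM}_{n-1}\rangle$. Each of these functions depends continuously on its finitely many factors, and the indicator of equality belongs to $\mathsf{LSM}_2$. By Lemma 9 we may therefore assume that all factors are strictly positive.

The approximating functions then have the form $e^{-g^{\rm sum}}$, with $g$ submodular of order at most $n-1$. Their limit is strictly positive, so the functions $g^{\rm sum}$ converge to $(\ln2)f_n$. This contradicts Theorem 2 and proves part 2.

Taking $n=k+1$ gives the strict inclusions. A finite generating set for $\mathsf{LSM}$ would be contained in some $\mathsf{LSM}_k$, so none exists. ∎

## 6. Continuum many clones

In this section $M$ is a connected matroid with at least two elements. Thus any two elements lie in a common circuit, and $M$ has no loops or coloops.

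**Lemma 10.** *Let $\gamma:2^V\to\mathbb R$ be submodular. Suppose every modular pair of $f_M$ is a modular pair of $\gamma$. Then $\gamma=\tau f_M+\ell$ with $\tau\ge0$ and $\ell$ modular.*

*Proof.* Subtract a modular function so that $\gamma$ vanishes on $\varnothing$, on $\{a\}$, on $\{b\}$, and on every $\{a,i\}$ with $i\in C$. By (P1), $\gamma(a+S)=0$ for all $S\subseteq C$. Then (P3) gives
$$\gamma(S)=\gamma(S-i)\qquad\text{for }(S,i)\in\mathcal D.\tag{5}$$
The modular pair $(C,b+C-i)$ now gives $\gamma(b+C-i)=\gamma(b+C)$ for every $i$. By (P1), $\gamma(b+S)=0$ for all $S$.

By (P2) with $J=\varnothing$, we have $\gamma(\{a,b\})=0$. So (P1) gives $\gamma(ab+S)=-\sum_{i\in S}w_i$ for some real numbers $w_i$. By (P2), $\gamma(J)=\sum_{i\in J}w_i$ for every independent set $J$.

If $D$ is a circuit, (5) gives $\gamma(D)=\sum_{j\in D}w_j-w_i$ for every $i\in D$. So $w$ is constant on each circuit. By connectivity, all the $w_i$ equal one number $\tau$. Reducing $S$ to a maximal independent subset by means of (5), we get $\gamma(S)=\tau r(S)$.

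Hence $\gamma=\tau f_M$, and $\tau=\delta_\gamma(a,i\mid\varnothing)\ge0$. ∎

A *minor on $V$* of a function of Boolean variables is obtained by replacing each argument with $0$, with $1$, or with a variable in $V$. Minors of submodular functions are submodular.

**Proposition 11.** *Let $\Gamma$ be a finite set of submodular functions of Boolean variables. Suppose that $f_M$ is a limit of functions in $\langle\mathsf{Sub}_2\cup\Gamma\rangle_{\min}$, or that $2^{-f_M}$ is a limit of functions in $\langle\mathsf{LSM}_2\cup\{2^{-\gamma}:\gamma\in\Gamma\}\rangle$. Then some member of $\Gamma$ has a minor $\tau f_M+\ell$, with $\tau>0$ and $\ell$ modular.*

*Proof.* Every binary submodular function is a nonnegative multiple of $-xy$ plus a modular function. Put $\Gamma'=\Gamma\cup\{-xy\}$. In the second case of the hypothesis, apply Lemma 9 to the factors from $\mathsf{LSM}_2$.

In either case we find that, for some $t>0$, the function $tf_M$ is a limit of functions $g^{\min}$ or $g^{\rm sum}$. Each $g$ here is a modular function plus a nonnegative combination of members of $\Gamma'$ applied to Boolean variables.

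Let $\mathcal K$ be the convex cone generated by the modular functions on $2^V$ and by the minors on $V$ of members of $\Gamma'$. It is finitely generated, hence closed. By Lemma 4, every $\mathcal P(g)$ is contained in $\mathcal K$. Theorem 8 therefore gives $f_M\in\mathcal K$. Write
$$f_M=\ell+\sum_j\mu_j\gamma_j,$$
where $\ell$ is modular, $\mu_j>0$, and each $\gamma_j$ is a minor of a member of $\Gamma'$.

Each $\gamma_j$ is submodular, so every modular pair of $f_M$ is a modular pair of each $\gamma_j$. By Lemma 10, $\gamma_j=\tau_jf_M+\ell_j$ with $\tau_j\ge0$. Since $f_M$ is not modular, some $\tau_j$ is positive.

This $\gamma_j$ is not a minor of $-xy$. Indeed, $\delta(a,b\mid S)$ is independent of $S$ for a polynomial of degree at most two, whereas $|S|-r(S)$ is not. So $\gamma_j$ is a minor of a member of $\Gamma$. ∎

For $p\ge4$, let $M_p$ be the simple rank-three matroid on $\mathbb Z/2p\mathbb Z$ whose dependent triples are
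$$\{2j,\,2j+1,\,2j+2\},\qquad j\in\mathbb Z/p\mathbb Z .$$
These triples meet pairwise in at most one point, so they do define a matroid. They are circuits that cover the ground set, and their intersection graph is a $p$-cycle. Hence $M_p$ is connected. Put $h_p=f_{M_p}$.

**Lemma 12.** *If $h_q$ has a minor $\varphi=\tau h_p+\ell$ with $\tau>0$ and $\ell$ modular, then $p=q$.*

*Proof.* Use the notation $a,b,C,V,r$ for $M_p$, and $a',b',C',r'$ for $M_q$. Let $\pi$ be the substitution defining $\varphi$. It sends each of $a'$, $b'$ and the elements of $C'$ to a variable in $V$ or to one of the constants $\mathbf 0,\mathbf 1$.

The function $\varphi$ is integer-valued, and $\tau=\delta_\varphi(a,i\mid\varnothing)$ by (1). So $\tau\ge1$.

First suppose that $\pi(a')=\pi(b')=\mathbf 0$. Then $\varphi$ is monotone with values in $[0,3]$, so $\delta_\varphi(a,b\mid C)\le3$. But (1) gives $\delta_\varphi(a,b\mid C)=\tau(2p-3)\ge5$. This case is therefore impossible.

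Let $U=V\cap\{\pi(a'),\pi(b')\}$. On the sets containing $U$, the values substituted for $a'$ and $b'$ are fixed and are not both zero. So $\varphi$ is modular on these sets. If $a\notin U$, choose $i\in C\setminus U$. Then $\delta_\varphi(a,i\mid V-a-i)=0$, whereas (1) says that this number is $\tau$. Hence $a\in U$, and similarly $b\in U$. Thus $\{\pi(a'),\pi(b')\}=\{a,b\}$.

Put $H=\pi^{-1}(\mathbf 1)$ and $G_i=\pi^{-1}(i)$ for $i\in C$. These are disjoint subsets of $C'$. Evaluating $\varphi$ on subsets $S\subseteq C$ gives
$$r'\Big(H\cup\bigcup_{i\in S}G_i\Big)=\tau\,r(S)+r'(H)+\sum_{i\in S}\ell_i$$
for some real numbers $\ell_i$. The left side is monotone in $S$, and $r(C-i)=r(C)$, so every $\ell_i\ge0$. Taking $S=C$ gives
$$3\ge3\tau+r'(H)+\sum_{i\in C}\ell_i .$$
Therefore $\tau=1$, $H=\varnothing$, and all $\ell_i=0$.

Each $G_i$ now has rank one, so it is a single point of the simple matroid $M_q$. Thus $M_p$ is isomorphic to a restriction of $M_q$. This embedding sends dependent triples to dependent triples and preserves their intersections. So a $q$-cycle contains a $p$-cycle, which forces $p=q$. ∎

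**Proof of Theorem 3.** If $p\in I$, both conditions hold trivially. Conversely, either condition involves only finitely many of the functions $h_q$ with $q\in I$. For the second condition, this is part of the definition of $\langle\cdot\rangle_\omega$. Proposition 11 and Lemma 12 then give $p\in I$.

Each of the resulting functional clones contains $\langle\mathsf{LSM}_2\rangle_\omega$. Each is contained in $\mathsf{LSM}$, because $\langle\mathsf{LSM}\rangle_\omega=\mathsf{LSM}$ [2]. ∎
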